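\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathbb C^N}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\hk}[2]{{\widehat{#2}}^{#1}}
\newcommand{\hrk}[2]{h_r^{#1}(#2)}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\pB}{\partial B}

\begin{document}

\subjclass[2020]{32E20, 46J10, 46J15, 32M17}
\title[A Dirichlet algebra with only one-point parts]{A doubly generated Dirichlet algebra\\ with proper Shilov boundary,\\ only one-point Gleason parts,\\ and no point derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact subset $X$ of the unit sphere in $\C^2$, with nontrivial polynomial hull $\h X$, such that every point of $\h X$ is a one-point Gleason part for $P(X)$ and $P(X)$ has no nonzero point derivations, bounded or unbounded. In addition, $P(X)$ is Dirichlet on $X$, the exponentials are dense in $P(X)$, and $\h X$ fills the ball up to a set of arbitrarily small volume. This answers questions of Wermer, of Dales and Feinstein, of Izzo, and of Ghosh and Izzo.
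\end{abstract}

\maketitle

\section{Introduction}

Stolzenberg \cite{Stol} showed that a nontrivial polynomial hull need not contain an analytic disc. Two weaker kinds of analytic structure, nontrivial Gleason parts and nonzero point derivations, have been studied in place of discs. Cole \cite{Cole} showed that a uniform algebra with proper Shilov boundary can lack both. Cole, Ghosh, and Izzo \cite{CGI} found a compact set in $\C^3$ with nontrivial polynomial hull for which all Gleason parts are trivial and all bounded point derivations vanish. In $\C^2$, Izzo \cite{Izzo-part} obtained a compact set $X$ such that one prescribed point of $\h X\sm X$ is a one-point part for $P(X)$, and he asked whether all the points of a nontrivial hull in $\C^2$ can be one-point parts. We show that they can, and that considerably more is true.

Throughout, $B$ is the open unit ball of $\CN$.

\begin{theorem}\label{ball}
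There is a compact set $X\subset\pB\subset\C^2$ such that $0\in\h X\sm X$ and
\begin{enumerate}
\item[(i)] every point of $\h X$ is a one-point Gleason part for $P(X)$;
\item[(ii)] $P(X)$ has no nonzero point derivation, bounded or unbounded, at any point of $\h X$;
\item[(iii)] the set $\{e^g:g\in P(X)\}$ is dense in $P(X)$;
\item[(iv)] $P(X)$ is Dirichlet on $X$.
\end{enumerate}
Given $\ep>0$, one can also arrange that $B\sm\h X$ has volume less than $\ep$.
\end{theorem}

The dimension cannot be lowered, since $\h X\sm X$ is open when $X$ lies in the plane. Nor can $B\sm\h X$ have volume zero, since (i) prevents the closed set $\h X$ from having interior.

Theorem~\ref{ball} also settles three questions that had been posed for general uniform algebras. In 1960 Wermer \cite[p.~381, (b)]{Wermer} asked whether a Dirichlet algebra with proper Shilov boundary can have only trivial parts. Dales and Feinstein \cite{DF} asked whether a uniform algebra with proper Shilov boundary can have dense exponentials. The closest earlier work on these two questions is Izzo's paper \cite{Izzo-Dir}. It gives a logmodular algebra with proper Shilov boundary and only trivial parts, and it gives a \emph{polynomially convex} set $X\subset\C^2$ such that $P(X)\ne C(X)$ and (iii) and (iv) hold; Wermer's question is recorded there as still open. Finally, Ghosh and Izzo \cite{GI} asked whether a uniform algebra on a metrizable space can have a nonpeak point at which all point derivations, including the unbounded ones, vanish. The origin is such a point for $P(X)$, regarded as an algebra on $\h X$.

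Conditions (i)--(iii) can be achieved under exactly the hypothesis of the general theorem \cite[Theorem~1.2]{Izzo-part}, which yields a single one-point part and dense invertibles. The statement involves the $k$-polynomial hull $\hk kX$ and the $k$-rational hull $\hrk kX$, which are defined in Section~\ref{prelim}.

\begin{theorem}\label{general}
Let $\Sigma\subset\CN$ be compact, let $2\le k\le N$, and let $x_0\in\hk k\Sigma\sm\Sigma$. Let $\mu$ be a finite positive Borel measure on a Borel set $\Lambda\subset\hk k\Sigma$, and let $\ep>0$. Then there is a compact set $X\subset\Sigma$ that satisfies {\rm(i)--(iii)} and
\[
x_0\in\hrk{k-1}X\sm X\subset\h X\sm X,\qquad \mu(\Lambda\sm\h X)<\ep.
\]
If $N=2$ and each point of $\Sigma$ is a peak point for $P(\Sigma)$, then $X$ can be chosen to satisfy {\rm(iv)} as well.
\end{theorem}

We will see at the end of the paper that it is not enough to assume that $x_0$ lies in the rational hull of $\Sigma$.

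\begin{corollary}\label{boundary}
Let $\Omega$ be a bounded open set in $\CN$, $N\ge2$, let $x_0\in\Omega$, and let $\ep>0$. Then $\partial\Omega$ contains a compact set $X$ satisfying {\rm(i)--(iii)} such that $x_0\in\h X$ and $\Omega\sm\h X$ has volume less than $\ep$.
\end{corollary}

The next corollary answers the other question left open in \cite{Izzo-part}. A Cantor set with nontrivial hull and only trivial parts was previously known in $\C^4$ \cite[Theorem~7.2]{Izzo-spaces}.

\begin{corollary}\label{Cantor}
There is a Cantor set $X\subset\C^3$ with nontrivial polynomial hull that satisfies {\rm(i)--(iii)}.
\end{corollary}

We have not been able to decide whether there is such a Cantor set in $\C^2$, or whether (iv) can be added to Corollary~\ref{boundary} for every $\Omega$.

Cole observed that density of the squares in a uniform algebra excludes nontrivial parts and nonzero \emph{bounded} point derivations \cite[Lemma~1.1]{Cole}. Condition (ii) comes from the following result, which shows that for finitely generated algebras the boundedness assumption is unnecessary.

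\begin{theorem}\label{derivations}
Let $X\subset\CN$ be compact, and suppose that $\{g^2:g\in P(X)\}$ is dense in $P(X)$. Then there is no nonzero point derivation on $P(X)$ at any point of $\h X$.
\end{theorem}

Section~\ref{prelim} contains the definitions and the known results that we use. The proofs occupy Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

Let $X\subset\CN$ be compact. We write $\|\cdot\|$ for the supremum norm on $X$ and $P(X)$ for the closure of the polynomials in this norm. The \emph{polynomial hull} $\h X$ is the set of $z\in\CN$ such that $|p(z)|\le\|p\|$ for every polynomial $p$. The same inequality then holds for every entire function. The hull is \emph{nontrivial} if $\h X\neq X$, and otherwise $X$ is \emph{polynomially convex}. The maximal ideal space of $P(X)$ is $\h X$, and we regard the members of $P(X)$ as functions on $\h X$. The \emph{rational hull} $h_r(X)$ is the set of $z$ such that $p(z)\in p(X)$ for every polynomial $p$.

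The following hulls were introduced in \cite{Izzo-spaces}. A point $z$ belongs to $\hrk kX$ if $X$ meets every analytic subvariety of $\CN$ of pure codimension at most $k$ that contains $z$. For $k\ge2$, a point $z$ belongs to $\hk kX$ if every analytic subvariety $V$ of $\CN$ of pure codimension at most $k-1$ that contains $z$ meets $X$ and satisfies $z\in\h{X\cap V}$. One has
\[
\h X\supset h_r(X)=\hrk1X\supset\hk2X\supset\hrk2X\supset\cdots.
\]

Two points of $\h X$ are in the same \emph{Gleason part} if their evaluation functionals are at distance less than $2$ in $P(X)^*$. By \cite[Lemma~2.6.1]{Browder}, this holds for $x$ and $y$ exactly when
\begin{equation}\label{part}
\sup\{|g(y)|: g\in P(X),\ \|g\|\le1,\ g(x)=0\}<1.
\end{equation}
A \emph{point derivation} at $x\in\h X$ is a linear functional $d$ on $P(X)$, not assumed continuous, such that $d(gh)=g(x)\,d(h)+h(x)\,d(g)$. Such a functional annihilates the constants and all products of two members of $M_x=\{g\in P(X):g(x)=0\}$.

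A point $x\in X$ is a \emph{peak point} for $P(X)$ if some $g\in P(X)$ has $g(x)=1$ and $|g|<1$ on $X\sm\{x\}$. The algebra $P(X)$ is \emph{Dirichlet on $X$} if the real parts of its members are dense in the space $C_\R(X)$ of continuous real-valued functions. In that case $X$ is its Shilov boundary.

We use the theorems of Runge and Oka--Weil freely, along with two standard facts about a polynomially convex set: it remains polynomially convex when finitely many points are adjoined, and its relatively open and closed subsets are polynomially convex. We also need the following four results. The first combines the theorems of Walsh--Lebesgue and Lavrentiev; see \cite[Chapter~II]{Gamelin}.

\begin{lemma}\label{plane}
Let $S\subset\C$ be compact with connected complement. Then the real parts of polynomials are dense in $C_\R(\partial S)$. If $S$ has empty interior, then $P(S)=C(S)$.
\end{lemma}

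\begin{lemma}[Kallin; see {\cite[Theorem~1.6.19]{Stout}}]\label{Kallin}
Let $Y_1,Y_2\subset\CN$ be polynomially convex. If there is a polynomial $f$ such that $f(Y_1)$ and $f(Y_2)$ have disjoint polynomial hulls, then $Y_1\cup Y_2$ is polynomially convex.
\end{lemma}

The next result is the Forstneri\v c--Rosay form of the Anders\'en--Lempert theorem \cite[Theorem~2.1]{FR}; see also \cite[Section~4.12]{For}. It is used only to obtain (iv).

\begin{lemma}\label{AL}
Let $N\ge2$, and let $Y$ be a compact subset of an open set $U\subset\CN$. Let $\varphi_t:U\to\CN$, $0\le t\le1$, be injective holomorphic maps, with $\varphi_t(z)$ smooth in $(t,z)$ and $\varphi_0$ the identity. If every $\varphi_t(Y)$ is polynomially convex, then $\varphi_1$ is a uniform limit on $Y$ of holomorphic automorphisms of $\CN$.
\end{lemma}

The last result is used only for Corollary~\ref{Cantor}.

\begin{lemma}[{\cite[Theorem~6.1 and Lemma~4.2]{Izzo-spaces}}]\label{quoted}\leavevmode
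\begin{enumerate}
\item[(a)] There is a Cantor set $\Sigma\subset\C^3$ with $\hk2\Sigma\supset\overline B$.
\item[(b)] If $X$ is the largest perfect subset of a compact set $Y\subset\CN$, then $\h X\sm X\supset\h Y\sm Y$.
\end{enumerate}
\end{lemma}

\section{The proofs}\label{proofs}

We first show that (iii) implies (i) and (ii), beginning with Theorem~\ref{derivations}. Its proof splits a lacunary series into odd and even terms, a device familiar from the work of Ramey and Ullrich on Bloch functions \cite{RU}.

\begin{proof}[Proof of Theorem~\ref{derivations}]
Fix $x=(x_1,\ldots,x_N)\in\h X$ and $f\in M_x$. It suffices to write $f$ as a finite sum of products of two members of $M_x$.

The squares of polynomials that vanish at $x$ are dense in $M_x$. Indeed, if $g\in M_x$, there are polynomials $s_n$ with $s_n^2\to g$. These are uniformly bounded and $s_n(x)\to0$, so $(s_n-s_n(x))^2\to g$.

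We inductively choose numbers $\ep_1\ge\ep_2\ge\cdots>0$ and polynomials
\[
q_n=\sum_{i=1}^N(z_i-x_i)\,r_{n,i},
\]
where the $r_{n,i}$ are polynomials. Put $\lambda_n=\max_i\|r_{n,i}\|$. When $q_1,\ldots,q_{n-1}$ have been chosen, take $\ep_n$ so small that
\[
\sqrt{2\ep_n}\,(1+\lambda_1+\cdots+\lambda_{n-1})\le2^{-n},
\]
and then take $q_n$ so that $\|f-q_1^2-\cdots-q_n^2\|<\ep_n$. Then $f=\sum_n q_n^2$. Also $\|q_{n+1}\|^2=\|q_{n+1}^2\|\le\ep_n+\ep_{n+1}\le2\ep_n$, so
\begin{equation}\label{lacunary}
\|q_{n+1}\|\,(1+\lambda_1+\cdots+\lambda_{n-1})\le2^{-n}\qquad(n\ge1).
\end{equation}

Let $I$ be the set of pairs $(m,n)$ of positive integers with $m<n$ and $n-m$ even. Every such pair has $m\le n-2$. Hence by (\ref{lacunary}) the series
\[
a=\sum_{n\text{ odd}}q_n,\qquad b=\sum_{n\text{ even}}q_n,\qquad h_i=\sum_{(m,n)\in I}r_{m,i}\,q_n
\]
converge absolutely in $P(X)$, and their sums belong to $M_x$. Now
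\[
a^2+b^2=\sum_nq_n^2+2\sum_{(m,n)\in I}q_mq_n=f+2\sum_{i=1}^N(z_i-x_i)h_i,
\]
which gives the required expression for $f$.
\end{proof}

\begin{lemma}\label{consequences}
For every compact set $X\subset\CN$, condition {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.
\end{lemma}

\begin{proof}
By (iii), the $n$th powers are dense in $P(X)$ for every $n$. Thus (ii) follows from Theorem~\ref{derivations}. For (i) we recall Cole's argument. Let $x\neq y$ be points of $\h X$, and take a polynomial $p$ with $\|p\|<1$ and $p(x)=0\ne p(y)$. Fix $n$, and choose $g_j\in P(X)$ with $g_j^n\to p$. Then $g_j(x)\to0$, $\|g_j\|\to\|p\|^{1/n}<1$, and $|g_j(y)|\to|p(y)|^{1/n}$. The functions $g_j-g_j(x)$ show that the supremum in (\ref{part}) is at least $|p(y)|^{1/n}$. As $n$ is arbitrary, $x$ and $y$ are in different parts.
\end{proof}

We turn to Theorem~\ref{general}. The set $X$ will be the intersection of $\Sigma$ with a decreasing sequence of sets $\{\Re f_n\le0\}$. This scheme is that of \cite{Izzo-part}, and it goes back to Duval and Levenberg \cite{DL}. What is new is the choice of the $f_n$. At each step we force a suitable entire function to take its values near a thin plane set. Using the function $pe^{-mf_n}$ gives a prescribed polynomial $p$ a logarithm. Using a component of an automorphism of $\C^2$ reduces the approximation required for (iv) to a problem in one variable.

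Fix $\Sigma$, $x_0$, $\mu$, and $\ep$ as in Theorem~\ref{general}, and fix a closed ball $\Delta$ containing $\Sigma$, and hence $\h\Sigma$. We may assume that $\ep<1$, and it suffices to prove the theorem with $\mu(\Lambda\sm\h X)\le\ep$. Extend $\mu$ by zero to $\CN$ and add to it the unit point mass at $x_0$. From now on $\mu$ denotes the resulting measure, which is concentrated on $\Delta$.

For a polynomial $f$, put
\[
K(f)=\Delta\cap\{\Re f\le0\},\qquad L(f)=\Delta\cap\{\Re f\ge0\}.
\]
Both sets are polynomially convex, as one sees by considering $e^{f}$ and $e^{-f}$. Call $f$ \emph{admissible} if $\mu(L(f))<\ep$. The constant $-1$ is admissible. Call an entire function $G$ \emph{adapted to $f$} if
\[
|G|<1\ \text{ on }L(f)\qquad\text{and}\qquad\mu(\{|G|\le1\})<\ep.
\]

\begin{lemma}\label{slit}
Let $G$ be adapted to $f$. Then there is a compact set $E\subset\C$ with the following properties.
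\begin{enumerate}
\item[(a)] $E$ has empty interior and connected complement, and $E$ misses some closed ray issuing from the origin.
\item[(b)] For every open set $W\supset E$ there is an admissible polynomial $\tilde f$ with $K(\tilde f)\subset K(f)\cap G^{-1}(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $G$. Choose $a>1$ with $\nu(\{|\zeta|<a\})<\ep$, and choose $b>a$ with $|G|<b$ on $\Delta$. For all but countably many $\tau$ in the unit circle, the ray $\{r\tau:r>0\}$ has $\nu$-measure zero. Take a dense sequence of such $\tau$, and delete from the circle a sufficiently short open arc about each of them. This leaves a compact nowhere dense subset $T$ of the circle such that
\[
E=\{r\tau:a\le r\le b,\ \tau\in T\}
\]
satisfies $\nu(\C\sm E)<\ep$. Clearly (a) holds.

Given $W$, choose $a'\in(1,a)$ and a neighborhood $J$ of $T$, open in the circle, so that
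\[
E'=\{r\tau:a'<r\le b,\ \tau\in J\}\subset W.
\]
The set $D=\{|\zeta|\le b\}\sm E'$ is compact and disjoint from $E$. The complement of $D\cup E$ is $(E'\sm E)\cup\{|\zeta|>b\}$, and this set is connected. Indeed, a point $r\tau\in E'\sm E$ with $\tau\notin T$ can be moved radially outward. If instead $\tau\in T$, then $a'<r<a$, and the point can first be rotated slightly so that its direction lies in $J\sm T$.

By Runge's theorem there is a polynomial $\psi$ with $\Re\psi>1$ on $D$ and $\Re\psi<-1$ on $E$. Let $\tilde f$ be a polynomial with $|\tilde f-\psi\circ G|<1$ on $\Delta$. Then $L(\tilde f)$ misses $G^{-1}(E)$, so $\tilde f$ is admissible. Also $K(\tilde f)$ misses $G^{-1}(D)$, so $G$ maps $K(\tilde f)$ into $E'\subset W$. In particular, $|G|>1$ on $K(\tilde f)$. Therefore $K(\tilde f)\subset\Delta\sm L(f)\subset K(f)$.
\end{proof}

\begin{lemma}\label{log}
Let $f$ be admissible, and let $p$ be a polynomial with $\mu(p^{-1}(0))=0$. Then there is an admissible polynomial $\tilde f$ such that $K(\tilde f)\subset K(f)$ and $p=e^g$ on $K(\tilde f)$ for some $g\in P(K(\tilde f))$.
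\end{lemma}

\begin{proof}
Choose $c>\max_\Delta|p|$, and put
\[
G_m=c^{-1}p\,e^{-mf}\qquad(m=1,2,\ldots).
\]
On $L(f)$ we have $|G_m|<1$. At each point of $\Delta\sm L(f)$ where $p\ne0$, we have $|G_m|\to\infty$. Hence $\mu(\{|G_m|\le1\})\to\mu(L(f))<\ep$, and we can fix $m$ so that $G_m$ is adapted to $f$.

Apply Lemma~\ref{slit} to $G_m$, taking for $W$ the complement of a closed ray from the origin that misses $E$. Let $\ell$ be a holomorphic branch of the logarithm on $W$. The function
\[
g=\ell\circ G_m+mf+\log c
\]
is holomorphic on the neighborhood $G_m^{-1}(W)$ of $K(\tilde f)$, and $e^g=p$ there. Since $K(\tilde f)$ is polynomially convex, $g$ belongs to $P(K(\tilde f))$ by the Oka--Weil theorem.
\end{proof}

The next two lemmas provide condition (iv).

\begin{lemma}\label{automorphism}
Suppose that $N=2$ and $f$ is admissible. Then there is a holomorphic automorphism $\Phi=(G,H)$ of $\C^2$ such that $G$ is adapted to $f$.
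\end{lemma}

\begin{proof}
Write $L=L(f)$. Choose a compact set $F\subset\{\Re f<0\}$ with $\mu(\C^2\sm F)<\ep$. Divide $\C^2=\R^4$ into congruent closed cubes by hyperplanes parallel to the real coordinate hyperplanes. Take the grid so fine that each cube meeting $F$ lies in $\{\Re f<0\}$, and position it so that all of its hyperplanes have $\mu$-measure zero. Let $Q_1,\ldots,Q_m$ be the cubes that meet $F$, and let $c_1,\ldots,c_m$ be their centers. For $0<s<1$ put
\[
C_s=\bigcup_{j=1}^m\bigl(c_j+s(Q_j-c_j)\bigr).
\]
Fix $s_0<1$ with $\mu(\C^2\sm C_{s_0})<\ep$.

Each $C_s$ is a union of components of a product $A_1\times A_2$, where $A_1$ and $A_2$ are finite unions of disjoint closed squares in $\C$. Hence $C_s$ is polynomially convex. Since $f$ maps $L$ and $C_s$ into disjoint closed half-planes, $L\cup C_s$ is polynomially convex by Lemma~\ref{Kallin}.

Choose $R$ so that $|z_1|<R$ on $\Delta$. By the maximum principle, $\C^2\sm L$ has no bounded component. It is therefore connected, and it stays connected when finitely many points are removed. Moving the centers one at a time, we obtain smooth paths $\gamma_j:[0,1]\to\C^2\sm L$ that run from $c_j$ to points of $\{|z_1|>R\}$ and satisfy $\gamma_i(t)\ne\gamma_j(t)$ for all $t$ and all $i\ne j$. Define $\varphi_t$ to be the identity near $L$ and translation by $\gamma_j(t)-c_j$ near $c_j$. On a small enough neighborhood of $Y=L\cup\{c_1,\ldots,c_m\}$, these maps satisfy the hypotheses of Lemma~\ref{AL}. Thus there is an automorphism $\Psi=(\Psi_1,\Psi_2)$ with $|\Psi_1|<R$ on $L$ and $|\Psi_1(c_j)|>R$ for each $j$. Fix $s_1\in(0,s_0)$ so small that $|\Psi_1|>R$ on $C_{s_1}$.

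Now apply Lemma~\ref{AL} again, with $Y=L\cup C_{s_0}$. This time let $\varphi_t$ be the identity on $\C^2\sm\bigcup_jQ_j$, and on the interior of $Q_j$ let
\[
\varphi_t(z)=c_j+(1-t+ts_1/s_0)(z-c_j).
\]
Each $\varphi_t(Y)$ has the form $L\cup C_s$ and so is polynomially convex, and $\varphi_1(C_{s_0})=C_{s_1}$. If the automorphism $\Theta$ is close enough to $\varphi_1$ on $Y$, then $|\Psi_1\circ\Theta|<R$ on $L$ and $|\Psi_1\circ\Theta|>R$ on $C_{s_0}$. So $\Phi=R^{-1}(\Psi\circ\Theta)$ is as required.
\end{proof}

\begin{lemma}\label{real}
Suppose that $N=2$ and each point of $\Sigma$ is a peak point for $P(\Sigma)$. Let $f$ be admissible, let $u\in C_\R(\Sigma)$, and let $\eta>0$. Then there are an admissible polynomial $\tilde f$ with $K(\tilde f)\subset K(f)$ and a polynomial $q$ such that $|u-\Re q|<\eta$ on $\Sigma\cap K(\tilde f)$.
\end{lemma}

\begin{proof}
Let $\Phi=(G,H)$ be given by Lemma~\ref{automorphism}, and let $E$ be the set that Lemma~\ref{slit} associates with $G$. We first approximate $u$ on $Y=\Sigma\cap G^{-1}(E)$, by the classical method of patching together approximations on fibers.

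Fix $t\in E$, and suppose that $Y_t=\Sigma\cap G^{-1}(t)$ is nonempty. The function $H$ maps $Y_t$ homeomorphically onto a compact set $S_t\subset\C$. The inverse map is the restriction of the entire map $\sigma_t(\zeta)=\Phi^{-1}(t,\zeta)$. Composition with $\sigma_t$ carries $P(\Sigma)$ into $P(S_t)$, so every point of $S_t$ is a peak point for $P(S_t)$. Since $\partial\h{S_t}\subset S_t$, the maximum principle shows that no such point is interior to $\h{S_t}$. Hence $S_t=\partial\h{S_t}$. By Lemma~\ref{plane}, there is a polynomial $q_t$ in one variable such that
\begin{equation}\label{fiber}
|u-\Re(q_t\circ H)|<\eta/2
\end{equation}
on $Y_t$. If $Y_t$ is empty, set $q_t=0$. In either case, the compactness of $\Sigma$ gives an open neighborhood $U_t$ of $t$ such that (\ref{fiber}) holds on $\Sigma\cap G^{-1}(U_t)$.

Cover $E$ by finitely many of these sets, say $U_{t_1},\ldots,U_{t_n}$, and let $\chi_1,\ldots,\chi_n$ be a continuous partition of unity on $E$ subordinate to this cover. Define a function on $Y$ by
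\[
v=\sum_{j=1}^n(\chi_j\circ G)\,(q_{t_j}\circ H).
\]
The $\chi_j$ are nonnegative and have sum $1$, so $|u-\Re v|<\eta/2$ on $Y$. By Lemma~\ref{plane}, each $\chi_j$ lies in $P(E)$. Since $G$ and $H$ are entire, it follows that $v\in P(Y)$. Thus some polynomial $q$ satisfies $|u-\Re q|<\eta$ on $Y$.

The set
\[
W=\C\sm G\bigl(\{z\in\Sigma:|u(z)-\Re q(z)|\ge\eta\}\bigr)
\]
is open and contains $E$. Lemma~\ref{slit}(b) now gives $\tilde f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Only countably many level sets of a given polynomial can have positive $\mu$-measure. Hence there is a sequence of polynomials $\{p_j\}$, dense in $P(\Delta)$, with $\mu(p_j^{-1}(0))=0$ for every $j$.

Start with $f_0=-1$. For $j\ge1$, obtain $f_j$ from $f_{j-1}$ by applying Lemma~\ref{log} with $p=p_j$. Under the additional hypotheses in the last sentence of the theorem, follow this application with one of Lemma~\ref{real}, taking $u=u_j$ and $\eta=1/j$, and let $f_j$ be the result of the two steps. Here $\{u_j\}$ is a fixed sequence in $C_\R(\Sigma)$ in which each member of a countable dense set occurs infinitely often. In both cases the $f_j$ are admissible and the sets $K(f_j)$ decrease. Put
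\[
K=\bigcap_jK(f_j),\qquad X=\Sigma\cap K.
\]
The sets $\Delta\sm K(f_j)\subset L(f_j)$ increase, so $\mu(\Delta\sm K)\le\ep$. Since $\mu(\{x_0\})\ge1>\ep$, we have $x_0\in K$.

We claim that
\begin{equation}\label{hull}
K\cap\hk k\Sigma\subset\hrk{k-1}X\subset\h X.
\end{equation}
This follows from \cite[Lemmas~4.1 and~5.9]{Izzo-spaces}, but the argument is short. Let $z\in K\cap\hk k\Sigma$, and let $V$ be a subvariety of pure codimension at most $k-1$ that contains $z$. Then $z\in\h{\Sigma\cap V}$ and $|e^{-f_j(z)}|\ge1$, so $\Re f_j\le0$ at some point of $\Sigma\cap V$. The compact sets $\Sigma\cap V\cap K(f_j)$ are thus nonempty, and they decrease. Hence $V$ meets $X$, which proves (\ref{hull}). Since $x_0\notin\Sigma$, it follows that $x_0\in\hrk{k-1}X\sm X$. It also follows that $\mu(\Lambda\sm\h X)\le\mu(\Delta\sm K)\le\ep$.

Each $p_j$ has a logarithm in $P(K(f_j))$, and hence in $P(X)$. The $p_j$ are dense in $P(X)$, so (iii) holds. Lemma~\ref{consequences} gives (i) and (ii).

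Finally, under the additional hypotheses, each $u_j$ is within $1/j$ on $X$ of the real part of a polynomial. By the choice of $\{u_j\}$ and the Tietze extension theorem, the real parts of polynomials are dense in $C_\R(X)$. This is (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball} and Corollary~\ref{boundary}]
Let $\Omega\subset\CN$ be bounded and open. As noted in \cite{Izzo-part}, $\Omega\subset\hk N{\partial\Omega}$. Indeed, if $V$ is a subvariety of pure positive dimension through a point $z\in\Omega$, then by the maximum principle on $V\cap\Omega$, the set $\partial\Omega\cap V$ is nonempty and its hull contains $z$. Corollary~\ref{boundary} is therefore the case of Theorem~\ref{general} in which $\Sigma=\partial\Omega$, $k=N$, $\Lambda=\Omega$, and $\mu$ is Lebesgue measure.

For Theorem~\ref{ball}, take $\Omega=B\subset\C^2$ and $x_0=0$. The polynomial $(1+\langle z,a\rangle)/2$ peaks at $a\in\pB$, so the last sentence of Theorem~\ref{general} applies.
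\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cantor}]
Let $\Sigma$ be the Cantor set of Lemma~\ref{quoted}(a), and pick $x_0\in B\sm\Sigma$. By Theorem~\ref{general} there is a compact set $Y\subset\Sigma$ that satisfies (iii) and has $x_0\in\h Y\sm Y$. Let $X$ be the largest perfect subset of $Y$. By Lemma~\ref{quoted}(b), $x_0\in\h X\sm X$. In particular $X$ is nonempty, and as a perfect subset of $\Sigma$ it is a Cantor set. Condition (iii) passes from $Y$ to $X$ by restriction, and Lemma~\ref{consequences} gives (i) and (ii).
\end{proof}

We conclude by showing that the hypothesis $x_0\in\hk2\Sigma$ cannot be weakened to $x_0\in h_r(\Sigma)$. Let $\Sigma$ be the two-sphere $\{z\in\pB:\Im z_2=0\}$ in $\C^2$, and let $\Gamma=\Sigma\cap\{z_2=0\}$ be its equator. A polynomial with no zero on $\Sigma$ has winding number zero along $\Gamma$, so it does not vanish at the origin. Thus $0\in h_r(\Sigma)$. Suppose now that $X\subset\Sigma$ is compact and $0\in\h X$. Applying the hull inequality to $(1-z_2^2)^np$, for an arbitrary polynomial $p$, and letting $n\to\infty$, we find that $0\in\h{X\cap\Gamma}$. Proper closed subsets of the circle $\Gamma$ are polynomially convex, so $\Gamma\subset X$. Hence $\h X$ contains an analytic disc through the origin, and the origin is not a one-point part.

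\end{document}
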